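\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{B\"ottcher's Theorem for uniformly quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a uniformly quasiregular mapping in dimension $n\ge3$ is conjugate to a power map near a superattracting fixed point, and we classify the power maps that arise. A conjugacy exists exactly when the monodromy groups of the iterates grow at the slowest possible rate. In dimension three, this happens exactly when the post-branch set lies in a tame finite union of arcs. The normal forms are given by affine endomorphisms of crystallographic quotients that satisfy an arithmetic condition, and these need be neither conformal nor expanding. We also show that B\"ottcher's Theorem can fail in every dimension $n\ge3$, but that an infinitesimal version of it always holds.
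\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
If a holomorphic function has a fixed point of multiplicity $d\ge2$, in the sense that it is locally $d$-to-one there, then B\"ottcher's Theorem provides a coordinate in which the function becomes $z\mapsto z^d$; see \cite{Milnor}. This coordinate is the source of the Green's functions, equipotentials and external rays of polynomial dynamics. The purpose of this article is to find out what becomes of it in higher dimensions.

The natural setting is that of \emph{uniformly quasiregular} mappings, whose iterates have a common dilatation bound \cite{IM}. We refer to \cite{Rickman} for quasiregular mappings, and write $i(x,f)$ for the local index and $B_f$ for the branch set. Hinkkanen, Martin and Mayer \cite{HMM} classified the fixed points of uniformly quasiregular maps, and showed that attracting and repelling fixed points are quasiconformally linearizable. A fixed point is \emph{superattracting} if it lies in $B_f$. Here Liouville's Theorem rules out a conformal model when $n\ge3$, as noted in \cite[\S11]{MartinSurvey}.

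The basic examples are the power maps of Mayer \cite{Mayer97}, which fall into several quasiconformal conjugacy classes \cite{Mayer00}; see also \cite{FM}. These results concern maps that are given as power maps from the outset. For a general superattracting fixed point, Fletcher and Nicks \cite{FN} recovered one consequence of B\"ottcher's Theorem, namely that different orbits converge at comparable rates. Their work covers all quasiregular maps whose local index exceeds the inner dilatation. B\"ottcher coordinates and Green's functions have been constructed for certain planar quasiregular maps \cite{BF,FF,FP}, but we know of no earlier normal form theorem at a superattracting fixed point for $n\ge3$.

\subsection{Statement of results}
Throughout, $n\ge3$ and $m=n-1$. Unless we say otherwise, $E\subseteq\R^n$ is a domain, all iterates of $f:E\to E$ are $K$-quasiregular, and
\[ f(0)=0,\qquad d=i(0,f)\ge2,\qquad \lambda=d^{1/(n-1)}. \]

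By a \emph{crystallographic group} we mean a discrete cocompact group $\Gamma$ of sense-preserving isometries of $\R^m$. The linear parts of its elements form the finite \emph{point group}. We let $\Gamma$ act on points $(v,t)\in\R^m\times\R=\R^n$ through the first factor.

\begin{definition}
A \emph{Zorich map} for $\Gamma$ is a quasiregular map $Z$ of $\R^n$ onto $\R^n\setminus\{0\}$ whose fibres are the orbits of $\Gamma$, and such that $Z(v,t)\to0$ as $t\to+\infty$. Suppose that such a map exists, and that $A$ is an affine map of $\R^m$ with $A\Gamma A^{-1}\subseteq\Gamma$ and $\det A=d$. The \emph{power map} $P=P_{\Gamma,A}$ is defined by $P(0)=0$ and
\[ P(Z(v,t))=Z(Av,\lambda t). \]
We call $A$ \emph{balanced} if every monic irreducible factor $p\in\Q[x]$ of the characteristic polynomial of its linear part satisfies $|p(0)|=\lambda^{\deg p}$.
\end{definition}

A power map is quasiregular of degree $d$, and its conjugacy class does not depend on $Z$. In Mayer's examples $A$ is a similarity. In that case $A$ is balanced and $P$ is uniformly quasiregular.

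We say that $f$ has \emph{small monodromy} at $0$ if there is a domain $U$, which is a normal neighbourhood of $0$ for every iterate, such that the monodromy group of $f^k:U\to f^k(U)$ has order $O(d^k)$. This group permutes $d^k$ sheets transitively, so slower growth is impossible. A \emph{star} is the image of a finite union of radii under a topological embedding of the unit ball into $\R^n$ that fixes $0$. Our version of B\"ottcher's Theorem is as follows.

\begin{theorem}\label{thm:bottcher}
The following are equivalent.
\begin{enumerate}
\item Near $0$, the map $f$ is topologically conjugate to a power map $P_{\Gamma,A}$.
\item The map $f$ has small monodromy at $0$.
\end{enumerate}
If $n=3$, then these are also equivalent to the next condition.
\begin{enumerate}
\setcounter{enumi}{2}
\item For some neighbourhood $U$ of $0$, the set $\bigcup_{k\ge1}f^k(B_f\cap U)$ lies in a star.
\end{enumerate}
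If \textup{(i)} holds and the point group of $\Gamma$ acts irreducibly on $\R^m$, then $f$ is quasiconformally conjugate near $0$ to a power map for which $A$ is a similarity.
\end{theorem}

In the plane, branch points are isolated and so (ii) and (iii) hold automatically. This is why the classical theorem needs no hypothesis. We next identify the normal forms.

\begin{theorem}\label{thm:class}\mbox{}
\begin{enumerate}
\item A power map $P_{\Gamma,A}$ is topologically conjugate near $0$ to a uniformly quasiregular map if and only if $A$ is balanced. In this case the latter can be taken to be a self-map of $\overline{\R^n}$ of degree $d$.
\item If $A$ and $A'$ are balanced, then $P_{\Gamma,A}$ and $P_{\Gamma',A'}$ are topologically conjugate near $0$ if and only if there is an affine bijection $B$ with $B\Gamma B^{-1}=\Gamma'$ and $BAB^{-1}\in\Gamma'A'$.
\end{enumerate}
\end{theorem}

For example, let $n=3$ and let $\Gamma$ consist of the maps $v\mapsto\pm v+a$ with $a\in\Z^2$. For integers $s>d+1$, the matrix
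\[ A=\begin{pmatrix}0&-d\\1&s\end{pmatrix} \]
has an irreducible characteristic polynomial, and so is balanced. Hence, for each $d\ge2$, infinitely many distinct normal forms occur. These matrices have an eigenvalue in $(0,1)$, so the fixed points are not conjugate to any of Mayer's. Moreover, $P_{\Gamma,A}$ is not itself uniformly quasiregular, and so the conjugacy in Theorem~\ref{thm:bottcher} cannot always be quasiconformal. On the other hand, the expanding matrix $\operatorname{diag}(2,3)$ is not balanced and never occurs.

The conditions of Theorem~\ref{thm:bottcher} cannot be dropped, even if we admit a much wider class of models.

\begin{theorem}\label{thm:fail}
For all $n\ge3$ and $d\ge2$ there is a uniformly quasiregular map $f:\R^n\to\R^n$, with $f(0)=0$ and $i(0,f)=\deg f=d$, that is not topologically conjugate near $0$ to a power map, nor to any map $r\omega\mapsto r^\alpha g(\omega)$ with $\alpha>1$ and $g:S^{n-1}\to S^{n-1}$.
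\end{theorem}

\subsection{Green's function}
The remaining two theorems hold at every superattracting fixed point, and the proofs of the results above rest on them. The first says that the radial part of a B\"ottcher coordinate always exists.

\begin{theorem}\label{thm:green}
There exist $C>1$ and a continuous function $G$ on a punctured neighbourhood of $0$ such that $G\circ f=\lambda G$ and, for $0<|x|\le|y|$,
\begin{equation}\label{eq:qi}
\frac1C\log\frac{|y|}{|x|}-C\le G(x)-G(y)\le C\log\frac{|y|}{|x|}+C.
\end{equation}
For all large $t$, the set $U_t=\{G>t\}\cup\{0\}$ is a domain and $f:U_t\to U_{\lambda t}$ is proper of degree~$d$.
\end{theorem}

In particular, $\log\log(1/|f^k(x)|)=k\log\lambda+O(1)$ for $x\ne0$ near $0$. An example in \cite{FN} shows that no such formula holds without uniform quasiregularity.

\subsection{Infinitesimal space}
The infinitesimal space of a quasiregular map at a point consists of the limits of its normalized rescalings \cite{GMRV}. The growth of these limits was estimated in \cite{FN}. At a superattracting fixed point, they turn out to be crystallographic along almost every orbit of equipotentials.

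\begin{theorem}\label{thm:inf}
For almost every large $t$ there exist a point $x$ with $G(x)=t$ and a linear isomorphism $L$ with the following property. Put
\begin{equation}\label{eq:hk}
r_k=|f^k(x)|,\qquad h_k(w)=\frac{f^k(x+\lambda^{-k}Lw)}{r_k},\qquad F_{k,j}(z)=\frac{f^j(r_kz)}{r_{k+j}}.
\end{equation}
Then every sequence of integers $k\to\infty$ has a subsequence along which $h_{k+j}\to Z_j$ and $F_{k,j}\to g_j$ locally uniformly in $\R^n$, for all $j\ge0$. Each $Z_j$ is a Zorich map, $g_j$ has degree $d^j$, and
\begin{equation}\label{eq:gj}
g_j(Z_0(w))=Z_j(\lambda^jw).
\end{equation}
\end{theorem}

Let $c_n$ be the largest order of a finite subgroup of $SL_{n-1}(\Z)$, so that $c_3=6$.

\begin{corollary}\label{cor}\mbox{}
\begin{enumerate}
\item For each $j\ge1$, every non-degenerate continuum in $E$ through $0$ contains a point $y$ with $i(y,f^j)\le c_n$.
\item If $E=\R^n$ and there is $\alpha$ such that $f(rx)=r^\alpha f(x)$ for all $r>0$, then $f$ is topologically conjugate near $0$ to a power map.
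\end{enumerate}
\end{corollary}

Part (i) should be compared with Martin's theorem \cite{Martin97} that every branch set of a quasiregular self-map of the sphere is the branch set of a uniformly quasiregular map.

\begin{rem}
The idea of rescaling at a Lebesgue point of an invariant conformal structure comes from Tukia \cite{Tukia}, and was used by Martin and Mayer \cite{MM} to characterize Latt\`es maps. We apply it in the Fatou set, where $G$ supplies the correct scales. We do not classify the fixed points that fail the conditions of Theorem~\ref{thm:bottcher}, nor the quasiconformal conjugacy classes when the point group is reducible.
\end{rem}

\section{Preliminaries}

\subsection{Quasiregular mappings}
If $g$ is non-constant and quasiregular, then $B_g$, $g(B_g)$ and $g^{-1}(g(B_g))$ have measure zero and topological dimension at most $n-2$. A locally bounded family of $K$-quasiregular maps is normal, and its limits are $K$-quasiregular. If $g_k\to g$ locally uniformly, and all these maps are sense-preserving, discrete and open, then degree theory gives the following.
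\begin{itemize}
\item[(H1)] If $y_k\to g(x)$, then there are $x_k\to x$ with $g_k(x_k)=y_k$ for large $k$.
\item[(H2)] If $x_k\to x$, then $i(x_k,g_k)\le i(x,g)$ for large $k$.
\item[(H3)] If $g$ is injective on an open set, then $g_k$ is injective on any given compact subset of it for large $k$.
\end{itemize}

\begin{lemma}\label{lem:cancel}
Let $g_1$ and $g_2$ be sense-preserving, discrete and open, with $g_1$ mapping onto the domain of $g_2$. If $g_2\circ g_1$ and one of $g_1,g_2$ are quasiregular, then so is the other.
\end{lemma}

\begin{proof}
Let $g$ be non-constant and quasiregular, let $y,z$ be close to $x$ and suppose that $\tau=|y-x|/|z-x|\ge1$. By \cite[Theorem~1.1]{FN},
\[ C^{-1}\tau^\mu\le\frac{|g(y)-g(x)|}{|g(z)-g(x)|}\le C\tau^\nu, \]
where $C,\mu,\nu>0$ depend only on $n$, the dilatations of $g$ and $i(x,g)$. Apply this to the two quasiregular maps. As local indices are locally bounded, the linear dilatation of the third map is locally bounded. That map is therefore locally quasiregular \cite[Theorem~II.6.2]{Rickman}, and the chain rule bounds its dilatation.
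\end{proof}

We use Sullivan's annulus theorem \cite{TV} in the following form. If $\phi$ is a sense-preserving quasiconformal embedding of a ball $D$ that fixes the centre, then there is a quasiconformal self-map of $\R^n$ that equals $\phi$ near the centre and is the identity outside $D$.

\subsection{Branched covers}\label{sect:covers}
Let $X$ be a connected $n$-manifold and let $S\subset X$ be closed with $\dim S\le n-2$. Every connected finite covering of $X\setminus S$ has a unique \emph{completion} $\pi:Y\to X$. Here $Y$ is connected, locally connected, locally compact and metrizable, $\pi$ is proper, open and finite-to-one, and $\pi^{-1}(S)$ is nowhere dense and separates no connected open set. Maps between coverings extend to the completions, so the usual Galois theory applies. In particular, the deck group of a Galois cover is transitive on every fibre. See \cite{Fox} and \cite[\S2]{BE}. Note that $Y$ need not be a manifold.

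A proper quasiregular map is such a completion, and its \emph{monodromy group} is the deck group of its Galois closure. Restricting to a connected preimage of a subdomain replaces this group by a subgroup.

\subsection{Crystallographic groups}
We write $\rho(\gamma)$ for the linear part of $\gamma$, and $A_0=\rho(A)$. The lattice of translations in $\Gamma$ is $\Lambda$, and $Q=\R^m/\Gamma$. A Zorich map identifies $Q\times\R$ with $\R^n\setminus\{0\}$. The group $\Gamma_k=A^{-k}\Gamma A^k$ has lattice $A_0^{-k}\Lambda$ and the same point group as $\Gamma$.

\begin{lemma}\label{lem:cryst}\mbox{}
\begin{enumerate}
\item If $\Gamma'\subseteq\Gamma$ has index $D$ and $\rho(\Gamma')=\rho(\Gamma)$, then $\Gamma$ acts on $\Gamma/\Gamma'$ through a group of order at most $c_nD$.
\item If $Q$ is simply connected, then $\rho(\Gamma)$ fixes no non-zero vector.
\end{enumerate}
\end{lemma}

\begin{proof}
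For (i), the lattice of $\Gamma'$ is normal in $\Gamma$ and has index at most $c_nD$. If (ii) fails, then there is a non-zero $\rho(\Gamma)$-invariant linear functional $\ell$ that is rational on $\Lambda$. The constants $\ell\circ\gamma-\ell$ form an infinite cyclic group $a\Z$, so $\ell$ induces a map $Q\to\R/a\Z$. This lifts to a bounded real function on $Q$. Its pull-back to $\R^m$ differs from $\ell$ by a constant, which is impossible.
\end{proof}

By (i), power maps have small monodromy. This property is invariant under topological conjugacy, so (i) implies (ii) in Theorem~\ref{thm:bottcher}.

\begin{lemma}\label{lem:bal}
The map $A$ is balanced if and only if the non-zero vectors of the lattices $\Lambda_k=\lambda^kA_0^{-k}\Lambda$, $k\ge0$, are bounded away from $0$. In this case there are affine maps $B_k$, with determinant $1$ and bounded linear parts, such that
\begin{equation}\label{eq:Bk}
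\lambda^k\Gamma_k\lambda^{-k}=B_k\Gamma B_k^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are no short vectors. Each irreducible factor $p$ is the characteristic polynomial of $A_0$ on an invariant subspace $V$ that is rational with respect to $\Lambda$. The covolume of $\lambda^kA_0^{-k}(\Lambda\cap V)$ in $V$ is proportional to $(\lambda^{\deg p}/|p(0)|)^k$, so $|p(0)|\le\lambda^{\deg p}$ by Minkowski's theorem. Multiplying over all factors gives $d\le\lambda^m=d$, so equality holds throughout.

Conversely, let $A$ be balanced. By passing to the successive quotients of a maximal flag of rational invariant subspaces, we may assume that $A_0$ acts irreducibly over $\Q$ in dimension $e$, with $|\det A_0|=\lambda^e$. Identify $\Lambda\otimes\Q$ with the field $\Q[A_0]$. The field norm $N$ is a homogeneous polynomial of degree $e$, and $|N|\ge c>0$ on $\Lambda\setminus\{0\}$. Since $|N|$ is invariant under $\lambda A_0^{-1}$, the same bound holds on $\Lambda_k\setminus\{0\}$. Hence there are no short vectors.

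The lattices $\Lambda_k$ have equal covolume, so by Mahler's compactness theorem $\Lambda_k=C_k\Lambda$ for a bounded sequence $C_k\in SL_m(\R)$. The groups $C_k^{-1}\lambda^k\Gamma_k\lambda^{-k}C_k$ have lattice $\Lambda$, and their point groups lie in a bounded, hence finite, subset of $GL(\Lambda)$. Up to conjugation by translations, only finitely many crystallographic groups have a given lattice and point group. Each of our groups is conjugate to $\Gamma$ by an affine map of determinant $1$. Choosing one such map for each of the finitely many classes gives \eqref{eq:Bk}.
\end{proof}

\section{Green's function}

There is a bounded measurable conformal structure $\sigma$ on $E$ with $f^*\sigma=\sigma$; see \cite{IM}. That is, $\sigma(x)$ is a positive definite matrix of determinant $1$, and $Df^T(\sigma\circ f)Df=J_f^{2/n}\sigma$ almost everywhere. One may take $\sigma(x)$ to be the asymptotic centre of the bounded sequence $((f^k)^*I)(x)$ in the non-positively curved space $SL_n(\R)/SO(n)$. Put
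\[ |\xi|_\sigma^2=\langle\sigma^{-1}\xi,\xi\rangle,\qquad \cA(\xi)=|\xi|_\sigma^{n-2}\sigma^{-1}\xi. \]
Continuous local minimizers of the energy $\int|\nabla u|_\sigma^n$ are called $\cA$-harmonic. They solve $\operatorname{div}\cA(\nabla u)=0$, satisfy the strong maximum principle and uniform local H\"older estimates, and are preserved by uniform limits and by composition with $f$; see \cite[Chapters 6 and 14]{HKM}. They are differentiable almost everywhere \cite[VI.4]{Rickman}.

Call $u$ \emph{singular} if it is $\cA$-harmonic in a punctured neighbourhood of $0$ and tends to $+\infty$ at $0$. Such functions exist \cite[Chapter~7]{HKM}. The integral $\int\langle\cA(\nabla u),\nabla\varphi\rangle$ has the same value for all test functions $\varphi$ that equal $1$ near $0$. This value is the \emph{flux} of $u$. Taking $\varphi$ to be a normalized truncation of $u$ shows that the flux is positive and that, if it equals $1$, then
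\begin{equation}\label{eq:energy}
\int_{\{a<u<b\}}|\nabla u|_\sigma^n=b-a
\end{equation}
for all large $a<b$. The next lemma is of a familiar kind; compare \cite{Hol}.

\begin{lemma}\label{lem:sing}
Let $u$ be singular with flux $1$, and let $\capac_\sigma$ be the capacity defined by the above energy. Then, for small $|x|<|y|$,
\[ u(x)-u(y)=\capac_\sigma\bigl(B(0,|y|),\overline{B(0,|x|)}\bigr)^{1/(1-n)}+O(1). \]
\end{lemma}

\begin{proof}
Let $u_-(r)$ and $u_+(r)$ be the minimum and maximum of $u$ on $|x|=r$, where $r$ is small. Suppose that $u_-(r)<a<b<u_+(r)$. By the maximum principle, $\{u>b\}$ contains a path from $|x|=r$ to $|x|=r/2$, and $\{u<a\}$ contains a path from $|x|=r$ to $|x|=2r$. The capacity of two such paths is bounded below, and by \eqref{eq:energy} it is at most $(b-a)^{1-n}$. Thus $u_+-u_-$ is bounded.

Again by the maximum principle, $u\ge u_-(r)$ inside $B(0,r)$ and $u\le u_+(r)$ outside it. The condenser $(\{u>a\},\{u\ge b\})$, with $0$ adjoined to both sets, has capacity $(b-a)^{1-n}$. Monotonicity of capacity now gives, for $r<s$,
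\[ u_-(r)-u_+(s)\le\capac_\sigma\bigl(B(0,s),\overline{B(0,r)}\bigr)^{1/(1-n)}\le u_+(r)-u_-(s).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Let $u$ be singular with flux $1$. By \eqref{eq:energy} and a change of variables, $u\circ f$ has flux $d$. Hence $\lambda^{-1}u\circ f$ has flux $d\lambda^{1-n}=1$. Lemma~\ref{lem:sing}, with $y$ fixed, shows that $\lambda^{-1}u\circ f-u$ is bounded near $0$.

The iterates converge uniformly to $0$ near $0$ (see \cite{HMM} or \cite[\S1.1]{FN}), so there are arbitrarily small forward invariant neighbourhoods of $0$. On one of these, $\lambda^{-k}u\circ f^k$ converges uniformly to a singular function $G=u+O(1)$ with $G\circ f=\lambda G$. We multiply $G$ by a constant to make its flux $1$. Since $\capac_\sigma$ is comparable to the conformal capacity, Lemma~\ref{lem:sing} yields \eqref{eq:qi}.

For large $t$, the set $U_t$ is connected by the maximum principle, and $f$ maps $\partial U_t$ into $\partial U_{\lambda t}$. Thus $f:U_t\to U_{\lambda t}$ is proper. Its degree is $d$ because $0$ has no other preimage in $U_t$.
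\end{proof}

From now on we fix a large $t_0>0$, and write $X_t=U_t\setminus\{0\}$ and $X=X_{t_0}$.

\section{Infinitesimal space}

Call $x\in X$ \emph{regular} if it is a Lebesgue point of $\sigma$ at which $G$ is differentiable with $\nabla G(x)\ne0$. Regular points have full measure with respect to $|\nabla G|_\sigma^n\,dx$. By \eqref{eq:energy}, almost every level set of $G$ contains one. We show that Theorem~\ref{thm:inf} holds at every regular point.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $x$ be regular and $t=G(x)$. Choose $L$ so that $\det L>0$, the matrix $L^T\sigma(x)L$ is scalar and $\langle\nabla G(x),Lw\rangle=w_n$. With $G_k(z)=G(r_kz)-\lambda^kt$, we have
\begin{equation}\label{eq:Gkhk}
G_k(h_k(w))=\lambda^k\bigl(G(x+\lambda^{-k}Lw)-t\bigr)\to w_n
\end{equation}
locally uniformly. By \eqref{eq:qi}, a bound on either of $|G_k(z)|$ and $|\log|z||$ gives a bound on the other, uniformly in $k$. So along a subsequence $h_k\to h$, where $h:\R^n\to\R^n\setminus\{0\}$ is quasiregular, and $G_k\to G_\infty$ locally uniformly on $\R^n\setminus\{0\}$. Since $G_\infty(h(w))=w_n$, the map $h$ is non-constant and tends to $0$ as $w_n\to+\infty$. We claim that it is a Zorich map.

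Suppose that $h(a)=h(b)$ with $a,b\notin B_h$. By (H1) and (H3), on a small ball $D$ about $a$ there are uniformly quasiconformal maps $\gamma_k$ with $h_k\circ\gamma_k=h_k$, converging to a quasiconformal map $\gamma$ with $\gamma(a)=b$ and $h\circ\gamma=h$. Let $\sigma_k$ be the pull-back of $\sigma$ under $w\mapsto x+\lambda^{-k}Lw$. Then $\gamma_k$ preserves $\sigma_k$, and $\sigma_k\to I$ locally in measure. By Gehring's higher integrability theorem, the Jacobians of $\gamma_k$ and $\gamma_k^{-1}$ are locally equi-integrable. It follows that the pointwise dilatation of $\gamma_k$ tends to $1$ in measure, and then that
\[ \int_{D'}|D\gamma|^n\le\liminf_{k\to\infty}\int_{D'}|D\gamma_k|^n=\lim_{k\to\infty}\int_{D'}J_{\gamma_k}=\int_{D'}J_\gamma \]
for balls $D'\Subset D$. By Liouville's Theorem, $\gamma$ is M\"obius. It preserves $w_n=G_\infty(h(w))$, so it is an isometry acting only on the factor $\R^m$.

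In fact $h\circ\gamma=h$ on all of $\R^n$. To see this, note that the complement of $B_h\cup\gamma^{-1}(B_h)$ is connected and dense. Let $z$ be a point of this complement that lies in the closure of the interior of $\{h\circ\gamma=h\}$. By the above, there is an isometry $\gamma'$ with $\gamma'z=\gamma z$ and $h\circ\gamma'=h$ near $z$. As $h$ is injective near $\gamma z$, we have $\gamma'=\gamma$ on an open set and hence everywhere. So $z$ lies in that interior, as required.

Let $\Gamma$ be the group of all sense-preserving isometries of $\R^m$ under which $h$ is invariant. It is discrete because $h$ is discrete. It is transitive on the fibres over points outside $h(B_h)$, and so on all fibres, since $h$ is open and $\Gamma$ acts properly.

Let $\Omega$ be an open set compactly contained in an open Dirichlet domain of $\Gamma$. By (H3) and \eqref{eq:Gkhk}, for large $k$ the map $h_k$ takes $\Omega\times(0,1)$ injectively into $\{|G_k|<2\}$. Thus \eqref{eq:energy} gives
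\[ \operatorname{meas}\Omega\le\liminf_{k\to\infty}\int_{\Omega\times(0,1)}|\nabla(G_k\circ h_k)|^n\le C(n,K). \]
The Dirichlet domain is convex and has finite volume, so it is bounded and $\Gamma$ is crystallographic. The induced map $Q\times\R\to\R^n\setminus\{0\}$ is open, and it is proper since $G_\infty\circ h=w_n$. It is therefore onto, which proves the claim.

A diagonal argument now gives the maps $Z_j$. By \eqref{eq:qi}, for fixed $j$ the maps $F_{k,j}$ are locally bounded, and
\begin{equation}\label{eq:proper}
|\log|F_{k,j}(z_k)|| \text{ is bounded if and only if } |\log|z_k|| \text{ is bounded.}
\end{equation}
Since $F_{k,j}(h_k(w))=h_{k+j}(\lambda^jw)$, they converge to the map $g_j$ determined by \eqref{eq:gj}. Its degree is $d^j$ by \eqref{eq:proper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) For large $k$, the continuum contains a point $y_k$ with $G(y_k)=\lambda^kt$. Along a subsequence $y_k/r_k\to z\ne0$, and $i(y_k,f^j)\le i(z,g_j)$ by (H2). By \eqref{eq:gj} this is at most a local index of $Z_j$, which is the order of a point stabilizer in a crystallographic group.

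(ii) Here $g_j$ is a positive multiple of $f^j$, so $f^j(Z_l(w))$ is a constant multiple of $Z_{l+j}(\lambda^jw)$. Hence the point groups of the maps $Z_l$ increase with $l$, and they are eventually constant. For large $l$, Lemma~\ref{lem:cryst}(i) shows that the monodromy group of $f^j$ has order at most $c_nd^j$. Now apply Theorem~\ref{thm:bottcher}, whose proof does not use this corollary.
\end{proof}

\section{Construction of the B\"ottcher coordinate}\label{sect:coord}

In this section we assume that $f$ has small monodromy. We show that the deck groups of the iterates fill out a torus, whose orbits provide the angular coordinates.

Increasing $t_0$, we may assume that the monodromy group of $f^k|_X$ has order $O(d^k)$. Write its Galois closure as $f^k\circ\pi_k$, where $\pi_k:Y_k\to X$. Since $f^k\circ\pi_{k+1}$ is also Galois, $\pi_{k+1}$ factors through $\pi_k$. The degrees of the $\pi_k$ are bounded, so these covers are eventually equal to a single cover $\pi:Y\to X$. It is unbranched off a closed null set $S$ of dimension at most $n-2$. Every $f^k\circ\pi$ is Galois, and the deck groups satisfy
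\[ H_0\subseteq H_1\subseteq H_2\subseteq\cdots. \]
Let $H_\infty$ be their union. We also write $G$ for the proper $H_\infty$-invariant function $G\circ\pi:Y\to(t_0,\infty)$.

Let $Y^\circ$ be the union of the $H_\infty$-translates of $Y\setminus\pi^{-1}(S)$. This is a connected dense open subset of $Y$. It is a manifold, with the injective restrictions of the maps $\pi\circ\gamma$, $\gamma\in H_\infty$, as charts. In such a chart, any other map $\pi\circ\gamma'$ becomes a discrete open map $\phi$ with $f^k\circ\phi=f^k$ for some $k$. By Lemma~\ref{lem:cancel}, $\phi$ is quasiregular, and it preserves $\sigma$. Thus $\sigma$ defines an $H_\infty$-invariant conformal structure on $Y^\circ$, the function $G$ is $\cA$-harmonic there, and the maps $\pi\circ\gamma$ have a common dilatation bound in all charts.

\begin{lemma}\label{lem:lie}
The closure $H$ of $H_\infty$ in the homeomorphism group of $Y^\circ$ is a compact Lie group of uniformly quasiconformal maps. Its identity component $T$ is a torus.
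\end{lemma}

\begin{proof}
The maps $\pi\circ\gamma$ are uniformly bounded, and hence equicontinuous on $Y^\circ$. Since $\pi$ is finite-to-one, a connected subset of a fixed compact subset of $Y$ is small if its projection is small. As $G$ is proper and invariant, every sequence $\gamma_j\in H_\infty$ therefore has a subsequence converging locally uniformly to a map $\gamma:Y^\circ\to Y$. The quasiregular map $\pi\circ\gamma$ is non-constant because $G\circ\gamma=G$. Given $y\in Y^\circ$, (H1) provides $y_j\to y$ with $\pi\gamma_j(y_j)=\pi\gamma(y)$. The fibres of $\pi$ are finite, so $\gamma(y)=\gamma_j(y_j)\in Y^\circ$ for large $j$. The same argument applies to $\gamma_j^{-1}$, and so $\gamma$ is a homeomorphism of $Y^\circ$. Thus $H$ is a compact group with a uniform dilatation bound.

Martin's theorem \cite{MartinHS} states that a locally compact group acting effectively by quasiconformal homeomorphisms on a connected Riemannian manifold is a Lie group. So if a closed subgroup $N$ of $H$ preserves a domain within a chart, then it acts on that domain through a Lie group. By Newman's theorem, this action is trivial as soon as it fixes an open set pointwise. Such invariant domains exist around every fixed point of $N$, namely the $N$-orbits of small balls. Since $Y^\circ$ is connected, only the trivial subgroup fixes an open set pointwise. Now every sufficiently small closed subgroup has an invariant domain in a chart, and so is a Lie group. A compact group has arbitrarily small closed normal subgroups with Lie quotient. Hence $H$ is a Lie group.

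By Jordan's theorem, the finite groups $H_k$ have abelian normal subgroups of bounded index. So there is an integer $q\ge1$ such that all $q$th powers commute in $H_\infty$, and therefore in $H$. Every element of the compact connected Lie group $T$ is a $q$th power, so $T$ is abelian.
\end{proof}

\begin{lemma}\label{lem:product}
We have $Y=Y^\circ$ and $\dim T=m$. There are coordinates $(v,t)$ identifying $Y$ with $T\times(t_0,\infty)$ in which $t=G$, the torus $T$ acts by translations, and each $\gamma\in H$ has the form $\gamma(v,t)=(\rho(\gamma)v+c_\gamma,t)$ with $\rho(\gamma)\in\operatorname{Aut}T$.
\end{lemma}

\begin{proof}
Choose a regular point $x\notin S$ and $y\in\pi^{-1}(x)$. Let $z\in Y$ satisfy $G(z)=G(y)$. The points $f^k(\pi z)/r_k$ lie in a compact subset of $\R^n\setminus\{0\}$, and Zorich maps are onto. So (H1) gives, along a subsequence, points $x_k\to x$ with $f^k(x_k)=f^k(\pi z)$. Lift these to points $y_k\to y$. Then $y_k\in H_kz$, so $z\in Y^\circ$ and $z\in Hy$. The level set of $G$ through $y$ is thus a single $H$-orbit, and so a finite union of $T$-orbits. It separates the non-compact manifold $Y^\circ$, so these orbits have dimension $n-1$.

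By Mostert's theorem \cite{Mostert}, if a compact connected Lie group acts on a connected topological manifold with an orbit of codimension one, then the orbit space is a circle or an interval. If it is an open interval, then the manifold is equivariantly the product of an orbit with that interval. The strong maximum principle shows that $G$ has no local extremum on $Y^\circ/T$. Hence $Y^\circ/T$ is an open interval on which $G$ is strictly monotone, with image $(t_0,\infty)$ because $Y^\circ$ is dense. So $G$ is proper on $Y^\circ$, which forces $Y^\circ=Y$. As $T$ is abelian and acts effectively, the common stabilizer is trivial and $Y=T\times(t_0,\infty)$.

Since $H$ normalizes $T$, we have $\gamma(v,t)=(\rho(\gamma)v+c_\gamma(t),t)$. Fix $t_1$ and let $b_\gamma(t)\in\R^m$ be the continuous lift of $c_\gamma(t)-c_\gamma(t_1)$ that vanishes at $t_1$. Then $b_{\gamma\gamma'}=\rho(\gamma)b_{\gamma'}+b_\gamma$, and $b_\gamma$ depends only on the class of $\gamma$ in the finite group $H/T$. The average $s$ of the $b_\gamma$ satisfies $s=\rho(\gamma)s+b_\gamma$. Replacing $v$ by $v-s(t)$ makes every $c_\gamma$ constant.
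\end{proof}

Let $\Gamma$ be the group of affine maps of the universal cover $\R^m$ of $T$ that lift elements of $H_0$, and let
\[ \Psi:\R^m\times(t_0,\infty)\to X \]
be induced by $\pi$. Its fibres are the $\Gamma$-orbits. Choose linear coordinates on $\R^m$ in which $\Psi$ is sense-preserving and $\Gamma$ acts by isometries. Then $\Gamma$ is crystallographic and $X=Q\times(t_0,\infty)$. For large $t$, the inclusion $X_t\subset X$ is a homotopy equivalence that factors through a punctured ball. So $Q$ is simply connected, and by Lemma~\ref{lem:cryst}(ii),
\begin{equation}\label{eq:nofix}
\rho(\Gamma) \text{ fixes no non-zero vector.}
\end{equation}

\begin{lemma}\label{lem:affine}
There is an affine map $A$ with $A\Gamma A^{-1}\subseteq\Gamma$ and $\det A=d$ such that $f(\Psi(v,t))=\Psi(Av,\lambda t)$.
\end{lemma}

\begin{proof}
Let $Y'=T\times(\lambda t_0,\infty)$. For large $k$, the group $H_0$ contains no non-trivial normal subgroup of $H_k$, so $f^k\circ\pi|_{Y'}$ is the Galois closure of $f^k|_{X_{\lambda t_0}}$. Since $f^k\circ(f\circ\pi)$ is Galois, there is a map of covers $\tilde f:Y\to Y'$ with $\pi\circ\tilde f=f\circ\pi$. Galois theory gives a homomorphism $\theta$, taking each $H_{k+1}$ onto $H_k$, with
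\[ \tilde f\circ\gamma=\theta(\gamma)\circ\tilde f. \]
As $H$ is compact and acts faithfully on $Y'$, this relation extends $\theta$ to a continuous endomorphism of $H$. Therefore $\tilde f(v,t)=(\theta(v)+c(t),\lambda t)$. The same relation shows that $(I-\rho(\gamma))c(t)$ is independent of $t$ for every $\gamma\in\theta(H_1)=H_0$, and so $c$ is constant by \eqref{eq:nofix}. Let $A$ be a lift of $v\mapsto\theta(v)+c$. Then $A\Gamma A^{-1}\subseteq\Gamma$ because $\theta(H_0)\subseteq H_0$, and $\det A$ is the degree of $f|_X$.
\end{proof}

It remains to relate these topological coordinates to the geometry of $\R^n$.

\begin{lemma}\label{lem:sobolev}
The local coordinates $\Theta=(v,t)$ on $Y$ belong to $W^{1,n}_{\rm loc}$. The map $A$ is balanced and $\Gamma$ admits a Zorich map.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $T$. Using a partition of unity, choose a continuous $\varphi\in W^{1,n}_{\rm loc}(Y)$ with $|\varphi(v,t)-\chi(v)|\le1/2$. Since $T$ is uniformly quasiconformal, the function
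\[ \int_T\overline{\chi(\tau)}\,\varphi(v+\tau,t)\,d\tau=\chi(v)\beta(t) \]
also lies in $W^{1,n}_{\rm loc}$, and $|\beta-1|\le1/2$. Taking arguments for a basis of characters, we find a continuous function $s$ such that $v+s(t)\in W^{1,n}_{\rm loc}$. Composing with $\gamma\in H_0$ shows that $v+\rho(\gamma)^{-1}s(t)\in W^{1,n}_{\rm loc}$. By \eqref{eq:nofix}, the average of these functions is $v$. This proves the first assertion.

A homeomorphism of class $W^{1,n}_{\rm loc}$ is differentiable almost everywhere and preserves null sets. So there is a regular point $x=\Psi(p)\notin S$ such that $\Psi$ is differentiable at $p$ with invertible derivative. Put $D=L^{-1}D\Psi(p)$ and
\[ \hat h_k(w)=r_k^{-1}f^k\bigl(\Psi(p+\lambda^{-k}w)\bigr)=h_k(Dw+o(1)). \]
By Theorem~\ref{thm:inf}, every subsequence of $(\hat h_k)$ has a limit $Z_0\circ D$ with $Z_0$ a Zorich map. The fibres of $\hat h_k$ are the orbits of a conjugate of $\lambda^k\Gamma_k\lambda^{-k}$ by a translation, so $\hat h_k$ is $\Lambda_k$-periodic. Each limit is injective on some ball. By (H3), no subsequence of the lattices $\Lambda_k$ has non-zero vectors tending to $0$. Hence $A$ is balanced by Lemma~\ref{lem:bal}.

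By \eqref{eq:Bk}, there are affine maps $\hat B_k$, with determinant $1$ and bounded linear parts, such that the fibres of $\hat h_k\circ(\hat B_k\times\id)$ are the $\Gamma$-orbits. Precomposing with elements of $\Lambda$, we may make their translation parts bounded too. Along a subsequence we obtain a $\Gamma$-invariant limit $Z=Z_0\circ D\circ(\hat B\times\id)$. By (H1), it takes distinct values on distinct orbits. Since $(Dw)_n=w_n$, it is a Zorich map for $\Gamma$.
\end{proof}

The homeomorphism $\Phi$ defined by $\Phi(0)=0$ and $\Phi\circ\Psi=Z$ conjugates $f$ to $P_{\Gamma,A}$. Thus (ii) implies (i) in Theorem~\ref{thm:bottcher}. We now show that the pair $(\Gamma,A)$ is canonical.

\begin{lemma}\label{lem:unique}
If $f$ is topologically conjugate near $0$ to any power map $P'=P_{\Gamma',A'}$, then there is an affine bijection $B$ with $B\Gamma B^{-1}=\Gamma'$ and $BAB^{-1}\in\Gamma'A'$.
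\end{lemma}

\begin{proof}
Let $\phi:Q\times(s,\infty)\to Q'\times\R$ conjugate $P=P_{\Gamma,A}$ to $P'$. Since $H_\infty$ is dense in $H$, each set $\bigcup_kP^{-k}(P^k(z))$ is dense in a level $Q\times\{t\}$. The corresponding sets for $P'$ lie in levels, so $\phi$ maps each level into a level. It maps onto that level, because no proper closed subset of a level separates $Q'\times\R$. It follows that $\bigcup_k(A_0')^{-k}\Lambda'$, like $\bigcup_kA_0^{-k}\Lambda$, is dense in $\R^m$.

The largest subgroup of $\Gamma$ that is normal in $\Gamma_k$ contains $\Lambda$ and decreases with $k$. Its elements $\gamma$ satisfy $(I-\rho(\gamma))A_0^{-k}\Lambda\subseteq\Lambda$. By density, it equals $\Lambda$ for large $k$. So the Galois closure of $P^k$ is $(\R^m/\Lambda)\times(s,\infty)$, with deck group $\Gamma_k/\Lambda$, and similarly for $P'$.

Hence $\phi$ lifts to a homeomorphism of these spaces that conjugates $\Gamma_k/\Lambda$ to $\Gamma_k'/\Lambda'$ for all $k\ge0$. It also conjugates the identity components of the closures of the unions of these groups, which are the translation tori. So the lift has the form $(B_0v+b(t),\tau(t))$ with $B_0$ linear. As in Lemma~\ref{lem:affine}, $b$ is constant. The map $Bv=B_0v+b$ has the required properties.
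\end{proof}

In view of Lemma~\ref{lem:unique}, the next lemma gives the last assertion of Theorem~\ref{thm:bottcher}.

\begin{lemma}
If $\rho(\Gamma)$ is irreducible, then $A$ is a similarity and $\Phi$ is quasiconformal.
\end{lemma}

\begin{proof}
The $\rho(\Gamma)$-invariant quadratic forms on $\R^m$ are multiples of the standard one. As $A_0$ normalizes $\rho(\Gamma)$, it is a similarity.

For $\xi=(\xi',\xi_n)\in\R^n$, consider the measure $\mu_\xi=|\nabla\langle\xi,\Theta\rangle|_\sigma^n\,dx$ on $Y$. It is invariant under the dense subgroup $H_\infty\cap T$ of $T$, so it is the product of Haar measure with a measure in $t$. It is therefore invariant under $H_0$. On the other hand, $\gamma\in H_0$ pulls $\mu_\xi$ back to $\mu_{\rho(\gamma)^T\xi}$. By irreducibility, in each chart there are functions $a,b\ge0$ such that, almost everywhere,
\[ |\nabla\langle\xi,\Theta\rangle|_\sigma^2=a^2|\xi'|^2+b^2\xi_n^2. \]
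By \eqref{eq:energy}, the measure $b^n\,dx$ is a multiple of Lebesgue measure in the coordinates $\Theta$, which is $|J_\Theta|\,dx=a^mb\,dx$. So $a=cb$ almost everywhere on $\{b\ne0\}$, for a constant $c>0$.

We must show that $a=0$ on $\{b=0\}$. Let $\omega=dv_1\wedge\dots\wedge dv_m$, and let $\varphi\in W^{1,n}$ be continuous with compact support in a small chart. On $\{b\ne0\}$, the form $d\varphi\wedge\omega$ is a constant multiple of $\langle\cA(\nabla G),\nabla\varphi\rangle\,dx$, while the latter vanishes on $\{b=0\}$. Both forms have integral zero, and hence
\[ \int_{\{b=0\}}d\varphi\wedge\omega=0. \]
Replace $\varphi$ by $(\eta\circ\Theta)\varphi$ with $\eta$ smooth. Since $d(\eta\circ\Theta)\wedge\omega=0$ on $\{b=0\}$, we obtain $\int_{\{b=0\}}(\eta\circ\Theta)\,d\varphi\wedge\omega=0$. As $\Theta$ is a homeomorphism and $\eta$ is arbitrary, $d\varphi\wedge\omega=0$ almost everywhere on $\{b=0\}$. This holds for all $\varphi$, so $\omega=0$ and $a=0$ there. Thus $\Theta$ is quasiconformal. Finally, $\Phi\circ\pi=Z\circ\Theta$, so $\Phi$ is quasiconformal by Lemma~\ref{lem:cancel}.
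\end{proof}

\section{Balanced power maps}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $P_{\Gamma',A'}$ is conjugate near $0$ to a uniformly quasiregular map $f$. Then $f$ has small monodromy, and Section~\ref{sect:coord} produces a balanced pair $(\Gamma,A)$. The map $B$ of Lemma~\ref{lem:unique} conjugates each $\Gamma_k$ to $\Gamma_k'$, so $A'$ is balanced by Lemma~\ref{lem:bal}.

Conversely, let $A$ be balanced and let $P=P_{\Gamma,A}$. The idea is to twist the levels near $0$ by automorphisms of $Q$ that cancel the distortion of $A^k$. Identify $\R^n\setminus\{0\}$ with $Q\times\R$ by means of $Z$. By Lemma~\ref{lem:cancel}, a self-map of $Q\times\R$ induced by a sense-preserving affine map of dilatation $K'$ has dilatation at most $K(Z)^2K'$.

With $B_k$ as in \eqref{eq:Bk}, the maps $u_k=B_k^{-1}\lambda^kA^{-k}$ normalize $\Gamma$ and have determinant $1$. They satisfy
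\begin{equation}\label{eq:twist}
u_{k+j}A^ju_k^{-1}=B_{k+j}^{-1}\lambda^jB_k.
\end{equation}
The linear parts of $u_{k+1}u_k^{-1}$ are bounded elements of $GL(\Lambda)$, so there are finitely many of them. If translation by $\tau$ normalizes $\Gamma$, then $\tau-\rho\tau\in\Lambda$ for all $\rho\in\rho(\Gamma)$. Summing and using Lemma~\ref{lem:cryst}(ii) gives $|\rho(\Gamma)|\tau\in\Lambda$. Therefore the maps $u_{k+1}u_k^{-1}$ induce only finitely many homeomorphisms of $Q$.

Apply the annulus theorem to the product of each of these with the identity, and conjugate by translations in $t$. For $k\ge k_0$, this gives quasiconformal self-maps $\phi_k$ of $Q\times\R$, with a common dilatation bound, such that
\[ \phi_k=\id \ \text{ for } t\le\lambda^k+1,\qquad \phi_k=u_{k+1}u_k^{-1}\times\id \ \text{ for } t\ge\lambda^{k+1}-1. \]
Set $\phi=\phi_k\circ(u_k\times\id)$ on $Q\times[\lambda^k,\lambda^{k+1}]$ for $k\ge k_0$, and $\phi=u_{k_0}\times\id$ for $t\le\lambda^{k_0}$. With $\phi(0)=0$, this is a homeomorphism of $\R^n$ that is quasiconformal outside each neighbourhood of $0$. Let $f=\phi\circ P\circ\phi^{-1}$. On $Q\times[\lambda^k,\lambda^{k+1}]$ we have
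\[ f^j=\phi_{k+j}\circ(u_{k+j}A^ju_k^{-1}\times\lambda^j)\circ\phi_k^{-1}. \]
By \eqref{eq:twist}, the dilatation here is bounded independently of $j$ and $k$. As points are removable, $f$ is a quasiregular self-map of $\overline{\R^n}$ of degree $d$ that is uniformly quasiregular near $0$.

To make it uniformly quasiregular everywhere we use the conformal trap method \cite{IM,Martin97}; compare \cite{Nicks}. By Theorem~\ref{thm:green}, there exist $U=U_t$ and $r>0$ with $f(U)\subset B(0,r)$ and $\overline{B(0,2r)}\subset U$. Choose a finite point $y\notin\overline U$ that is not a branch value. Its preimages lie outside $\overline U$. By the annulus theorem, after precomposing $f$ with a quasiconformal map supported near these preimages, we may assume that $f$ is a translation on each component of $f^{-1}(D)$ for a small ball $D$ about $y$. Let $\psi$ be a diffeomorphism of $\overline{\R^n}$ that is the identity on $B(0,r)$ and maps $D$ by a M\"obius transformation onto the exterior of $\overline{B(0,2r)}$. Then $\psi\circ f$ is conformal on $f^{-1}(D)$, maps all other points into $U$, and equals $f$ on $U$. It is therefore uniformly quasiregular. This proves (i).

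In (ii), an affine map $B$ as stated clearly induces a conjugacy. Conversely, two conjugate balanced power maps are conjugate to the same uniformly quasiregular map by (i), and Lemma~\ref{lem:unique} applies to both.
\end{proof}

\section{Post-branch sets in dimension three}

We now complete the proof of Theorem~\ref{thm:bottcher}. Let $n=3$. If $\Gamma$ has a Zorich map, then $Q$ is a sphere with finitely many cone points $c$, whose orders $\nu(c)\in\{2,3,4,6\}$ satisfy
\begin{equation}\label{eq:euler}
\sum_c\Bigl(1-\frac1{\nu(c)}\Bigr)=2.
\end{equation}
The non-zero branch values of the iterates of a power map lie on the lines $\{c\}\times\R$, so (i) implies (iii). We assume (iii) and prove (ii), by showing that $f$ has a parabolic orbifold in the sense familiar from Thurston's theory \cite{DH}.

The star identifies a punctured neighbourhood $\mathcal C$ of $0$ with $S^2\times(0,\infty)$, where $0$ corresponds to the end at $\infty$. We call the sets $\{p\}\times(0,\infty)$ \emph{rays}. The branch values $V_j$ of $f^j$ near $0$ lie in a fixed finite union of rays. By uniqueness of completions, over $S^2\times(s,\infty)$ with $s$ large, $f^j$ is equivalent to the product of the identity with a branched cover of $S^2$ by a closed surface. This surface is a sphere, since punctured balls are simply connected. In particular, the germ of $V_j$ is a union of rays, and the local index of $f^j$ is constant along each arc over a ray.

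As germs, $V_j\subseteq V_{j+1}=V_1\cup f(V_j)$. So these germs stabilize, say at $j=N$, to a finite union of rays $\cP$. Increasing $t_0$, we may assume that $X\subset\mathcal C$ and
\begin{equation}\label{eq:P}
f\bigl((B_f\cup\cP)\cap X\bigr)\subseteq\cP.
\end{equation}

Fix a regular point and use the notation \eqref{eq:hk}. The limit functions of $(h_k)$ form a compact family of Zorich maps. Choose $W_k$ in this family with $h_k-W_k\to0$ locally uniformly. Applying Theorem~\ref{thm:inf} to the integers $k-N$, and using (H2) and \eqref{eq:proper}, we see that
\begin{equation}\label{eq:near}
\begin{gathered}
\text{if $W_k\to W$ along a subsequence, then every limit point}\\
\text{of the sets $\cP/r_k$ in $\R^3\setminus\{0\}$ is a branch value of $W$.}
\end{gathered}
\end{equation}
When maps in the family converge, (H1) and (H3) show that their groups converge, and that non-trivial elements cannot tend to the identity. Hence the centres of rotation converge, together with their orders. The commutator of rotations with distinct centres is a non-trivial translation. So there is $\delta>0$ such that distinct centres of any one group are more than $4\delta$ apart.

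We regard the centres $c$ of $W_k$ as points of $\R^2\times\{0\}$. Let $D_k(c)=r_kW_k(B(c,\delta))$, which is a topological ball. Let $\ell_k(c)$ be the loop obtained by applying $r_kW_k$ to a horizontal arc about $c$ of radius $\delta/2$ and angle $2\pi/\nu(c)$. The next lemma will prevent several rays from clustering at one cone point.

\begin{lemma}\label{lem:disc}
For all large $k$, each loop $\ell_k(c)$ extends to a continuous map of the closed disc into $D_k(c)$ that sends no point other than the centre into $\cP$.
\end{lemma}

\begin{proof}
Fix $\theta$ with $1/\lambda<\theta<\min\{1,2/\lambda\}$. We claim that, for large $k$ and every centre $c$ of $W_k$, there are a centre $c'$ of $W_{k+1}$ and a domain $D'\subseteq r_kW_k(B(c,\theta\delta))$ such that
\begin{itemize}
\item[(a)] $e=\nu(c')/\nu(c)$ is an integer, and $f:D'\to D_{k+1}(c')$ is proper of degree at most $e$;
\item[(b)] $\ell_k(c)$ is freely homotopic in $D_k(c)\setminus\cP$ to a loop in $D'$ whose image under $f$ is $\ell_{k+1}(c')$ traversed $e$ times.
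\end{itemize}
It suffices to check this along a subsequence for which $W_k\to Z_0$, $W_{k+1}\to Z_1$ and the centres, which may be taken bounded, converge to some $c$. By \eqref{eq:gj}, $\lambda c$ is a centre of $Z_1$. The map $g_1$ takes $Z_0(B(c,\theta\delta))$ properly onto $Z_1(B(\lambda c,\lambda\theta\delta))$ with degree $e=\nu(\lambda c)/\nu(c)$. It takes the loop of radius $\delta/(2\lambda)$ to the loop of radius $\delta/2$ traversed $e$ times, and is locally injective along it. For large $k$, take $c'$ near $\lambda c$. By (H1) and (H3), the $e$-fold loop $\ell_{k+1}(c')$ has a closed lift near the former loop. Let $D'$ be the component of $f^{-1}(D_{k+1}(c'))$ containing this lift. Since $\lambda\theta>1$, stability of the degree gives (a) and the stated inclusion. Property (b) follows from \eqref{eq:near}, by shrinking the horizontal arc radially. This proves the claim.

Apply the claim repeatedly, obtaining centres $c_0=c,c_1,c_2,\dots$. By \eqref{eq:P}, the homotopies in (b) lift under $f^j$ to homotopies avoiding $\cP$. We obtain nested domains $D^j$, with $D^0=D_k(c)$, and loops $\ell^j$ in $D^j$, with $\ell^0=\ell_k(c)$, such that $\ell^j$ is homotopic to $\ell^{j+1}$ in $D^j\setminus\cP$. The map $f^j:D^j\to D_{k+j}(c_j)$ is proper of degree at most $\nu(c_j)/\nu(c)\le6$. Pulling back test functions therefore gives $\capac(D^j,\overline{D^{j+1}})\le C$, with $C$ independent of $j$. Hence $\capac(D^0,\overline{D^j})\le Cj^{-2}$, and the continuum $\bigcap_j\overline{D^j}$ is a point. Concatenating the homotopies gives the required map.
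\end{proof}

Let $Q_k$ be the quotient sphere for $W_k$. The map $Q_k\to\R^3\setminus\{0\}$ induced by $r_kW_k(\cdot,0)$ is a homotopy equivalence. For large $k$, modify it on the discs of radius $\delta/2$ about the cone points using Lemma~\ref{lem:disc}. The result is a map $\psi_k:Q_k\to\mathcal C$ that is still not null-homotopic, because each $D_k(c)$ is a ball. By \eqref{eq:near}, only cone points are mapped into $\cP$. The complement of a ray in $\mathcal C$ is contractible, so every ray $p$ of $\cP$ contains $\psi_k(c)$ for some cone point $c$. Distinct rays give distinct cone points. Along a subsequence of $k$, the order of this cone point is a constant $\nu(p)$, and \eqref{eq:euler} gives
\begin{equation}\label{eq:le2}
\sum_p\Bigl(1-\frac1{\nu(p)}\Bigr)\le2.
\end{equation}

Fix $j$. Since $p$ meets $D_k(c)$, Theorem~\ref{thm:inf} for the integers $k-j$, together with (H2), shows that $i(q,f^j)\le\nu(p)$ for every germ of an arc $q$ over $p$. The Riemann--Hurwitz formula can be written as
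\[ \sum_p\ \sum_{f^j(q)=p}\Bigl(1-\frac{i(q,f^j)}{\nu(p)}\Bigr)=2+d^j\Bigl(\sum_p\Bigl(1-\frac1{\nu(p)}\Bigr)-2\Bigr). \]
The left hand side is non-negative for all $j$, so equality holds in \eqref{eq:le2} and both sides equal $2$. Each non-zero term on the left is at least $1/6$. Thus $i(q,f^j)=\nu(f^j(q))$ for all but at most $12$ of these arcs.

Put $\nu=1$ off $\cP$, and let $q$ be an arc of $f^{-1}(\cP)$. It has at least $d^j/6$ preimage arcs under $f^j$. For large $j$ one of them, $q'$, satisfies both $i(q',f^j)=\nu(q)$ and $i(q',f^{j+1})=\nu(f(q))$. Therefore
\begin{equation}\label{eq:orb}
\nu(f(z))=i(z,f)\,\nu(z)
\end{equation}
for $z\in q$. This holds trivially off $f^{-1}(\cP)$, and so it holds for all $z\ne0$ near $0$.

As equality holds in \eqref{eq:le2}, there are a planar crystallographic group $\Gamma$ and a quotient map $\Pi:\R^2\times(0,\infty)\to\mathcal C$ by $\Gamma$, respecting the product structures, with $i(w,\Pi)=\nu(\Pi(w))$. By \eqref{eq:orb}, near $0$ both $\Pi$ and $f\circ\Pi$ are locally the standard cyclic cover of order $\nu$ about a ray. So on a half-space, which is simply connected, there is a local homeomorphism $\tilde f$ with $\Pi\circ\tilde f=f\circ\Pi$. For large $t$, properness of $f$ shows that
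\[ \tilde f:\Pi^{-1}(X_t)\to\Pi^{-1}(X_{\lambda t}) \]
is a covering map. The $\Pi$-preimage of any connected punctured neighbourhood of $0$ is connected. Hence the target is connected, and so is the $\tilde f$-preimage of a half-space within it. The covering therefore has one sheet.

It follows that $f^k|_{X_t}$ is the cover associated with the subgroup $\tilde f^k\Gamma\tilde f^{-k}$ of index $d^k$ in $\Gamma$. This subgroup is isomorphic to $\Gamma$, so it has the same point group. By Lemma~\ref{lem:cryst}(i), $f$ has small monodromy. This completes the proof of Theorem~\ref{thm:bottcher}.\qed

\section{Fixed points without a B\"ottcher coordinate}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $\Gamma$ be the sense-preserving subgroup of the group generated by reflections in the faces of $\prod_{j=1}^m[0,\lambda^j]$. Zorich's construction \cite[I.3.3]{Rickman} gives a Zorich map for $\Gamma$. Define $Ae_j=\lambda e_{j+1}$ for $j<m$ and $Ae_m=\pm\lambda e_1$, with the sign chosen so that $\det A=d$. Then $A$ is a similarity with $A\Gamma A^{-1}\subseteq\Gamma$, so $P=P_{\Gamma,A}$ is uniformly quasiregular. We again identify $\R^n\setminus\{0\}$ with $Q\times\R$.

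The local index of $P^k$ at $(p,t)$ is independent of $t$ and is at most $c_n$. Let $q$ be its largest value over all $k$ and $p$, attained by $P^l$ along $\{p\}\times\R$. We have $q\ge2$ because $Q\times\R$ is simply connected and $d\ge2$.

Choose disjoint non-degenerate closed intervals $I_j\subset(1,\lambda)$, and integers $k_j\to\infty$ so large that $\lambda^{k_j}I_j$ contains an interval $J_j=[s_j-1,s_j+1]$. Take a quasiconformal map supported in $Q\times(-1,1)$ that sends $(A^lp,0)$ to $(p,0)$. Let $\phi$ equal its translate on each $Q\times J_j$ and the identity elsewhere. Then $\phi$ is quasiconformal. Put $f=\phi\circ P$. Since the $I_j$ are disjoint, each orbit meets $\bigcup_jQ\times J_j$ at most once. As is usual in quasiconformal surgery, this implies that $f$ is uniformly quasiregular.

The map $f^l$ sends $z_j=(p,\lambda^{-l}s_j)$ to $(p,s_j)$ with local index $q$. Hence $i(z_j,f^{2l})=q^2$, and $z_j\to0$. On the other hand, $f^{2l}=P^{2l}$ near each level $Q\times\{\lambda^k\}$, so its local index there is at most $q$. Thus the set $\{z\ne0:i(z,f^{2l})=q^2\}$ accumulates at $0$ but contains no path tending to $0$. This property is preserved by topological conjugacy. It fails for power maps and for the maps $r\omega\mapsto r^\alpha g(\omega)$, because their iterates have constant local index along the lines $\{p\}\times\R$ and along radii, respectively.
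\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} I.~Berstein and A.~L.~Edmonds, The degree and branch set of a branched covering, \emph{Invent. Math.} 45 (1978), 213--220.

\bibitem{BF} M.~Broderius and A.~Fletcher, An analogue of Green's functions for quasiregular maps, arXiv:2408.11256.

\bibitem{DH} A.~Douady and J.~H.~Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

\bibitem{FF} A.~Fletcher and R.~Fryer, On B\"ottcher coordinates and quasiregular maps, arXiv:1205.1978.

\bibitem{FM} A.~Fletcher and D.~Macclure, Strongly automorphic mappings and Julia sets of uniformly quasiregular mappings, arXiv:1703.02455.

\bibitem{FN} A.~Fletcher and D.~A.~Nicks, Superattracting fixed points of quasiregular mappings, arXiv:1404.2778.

\bibitem{FP} A.~Fletcher and J.~Pratscher, A unified approach to quasiregular linearization in the plane, arXiv:2308.08668.

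\bibitem{Fox} R.~H.~Fox, Covering spaces with singularities, in \emph{Algebraic Geometry and Topology}, Princeton Univ. Press, 1957, 243--257.

\bibitem{GMRV} V.~Gutlyanskii, O.~Martio, V.~Ryazanov and M.~Vuorinen, Infinitesimal geometry of quasiregular mappings, \emph{Ann. Acad. Sci. Fenn. Math.} 25 (2000), 101--130.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem{HMM} A.~Hinkkanen, G.~J.~Martin and V.~Mayer, Local dynamics of uniformly quasiregular mappings, \emph{Math. Scand.} 95 (2004), 80--100.

\bibitem{Hol} I.~Holopainen, Nonlinear potential theory and quasiregular mappings on Riemannian manifolds, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math. Diss.} 74 (1990).

\bibitem{IM} T.~Iwaniec and G.~J.~Martin, Quasiregular semigroups, \emph{Ann. Acad. Sci. Fenn. Math.} 21 (1996), 241--254.

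\bibitem{Martin97} G.~J.~Martin, Branch sets of uniformly quasiregular maps, \emph{Conform. Geom. Dyn.} 1 (1997), 24--27.

\bibitem{MartinHS} G.~J.~Martin, The Hilbert--Smith conjecture for quasiconformal actions, \emph{Electron. Res. Announc. Amer. Math. Soc.} 5 (1999), 66--70.

\bibitem{MartinSurvey} G.~J.~Martin, The theory of quasiconformal mappings in higher dimensions, I, arXiv:1311.0899.

\bibitem{MM} G.~J.~Martin and V.~Mayer, Rigidity in holomorphic and quasiregular dynamics, \emph{Trans. Amer. Math. Soc.} 355 (2003), 4349--4363.

\bibitem{Mayer97} V.~Mayer, Uniformly quasiregular mappings of Latt\`es type, \emph{Conform. Geom. Dyn.} 1 (1997), 104--111.

\bibitem{Mayer00} V.~Mayer, Behavior of quasiregular semigroups near attracting fixed points, \emph{Ann. Acad. Sci. Fenn. Math.} 25 (2000), 31--39.

\bibitem{Milnor} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd edition, Princeton Univ. Press, 2006.

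\bibitem{Mostert} P.~S.~Mostert, On a compact Lie group acting on a manifold, \emph{Ann. of Math.} 65 (1957), 447--455; errata, 66 (1957), 589.

\bibitem{Nicks} D.~A.~Nicks, Uniformly quasiregular maps of $\R^n$ with Cantor Julia sets, arXiv:2607.22223.

\bibitem{Rickman} S.~Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

\bibitem{Tukia} P.~Tukia, On quasiconformal groups, \emph{J. Analyse Math.} 46 (1986), 318--346.

\bibitem{TV} P.~Tukia and J.~V\"ais\"al\"a, Lipschitz approximation and quasiconformal extension, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 6 (1981), 303--342.

\end{thebibliography}

\end{document}
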